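\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Real Analytic Rooms with Dark Regions for Every Light Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of a planar domain with reflecting boundary is dark for a light
source if no billiard trajectory joins it to the source. The domain is
unilluminable if every source leaves an open set dark. We prove that there
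exist unilluminable domains bounded by a single real analytic curve. Given
$n$, the domain can be chosen so that any $n$ sources leave almost all of its
area dark. We also obtain real analytic obstacles that are not determined by
their scattering rays.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^{2}$ be a domain whose boundary is a $C^{\infty}$ simple
closed curve. If $\Omega$ is bounded, we call it a \emph{room}; otherwise we
call its complement an \emph{obstacle}. A \emph{light ray} is a path in
$\overline{\Omega}$, made of finitely many segments, that obeys the law of
reflection where it meets $\partial\Omega$ transversally and is straight
elsewhere. A point is \emph{dark} for a set of sources in $\overline{\Omega}$
if no light ray joins it to one of the sources. A room is
\emph{unilluminable} if every single source leaves a nonempty open set dark.
An open subset of the exterior of an obstacle is \emph{hidden} if it is dark
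for all sources outside some large disk.

In the 1950s E. Straus asked whether every region with reflecting walls is
illuminated from each of its points, or at least from one of them (see
\cite{Klee,Tokarsky}). L. S. Penrose and R. Penrose \cite{Penrose} built an
unilluminable room from two half ellipses, and J. Rauch \cite{Rauch} joined
several such mirrors to obtain rooms that need many sources. With one half
ellipse, M. Livshits constructed an obstacle with a hidden set
\cite[Chapter 5]{Melrose}. P. Castle \cite{Castle} showed that the ellipse can
be replaced by a mirror obtained from a convex set by the string
construction. For polygons the known dark sets are much smaller; see
\cite{Tokarsky,LMW,deWinterTokarsky}.

In each of the curved examples, a mirror with an exact focusing property is
pasted to the other walls. Pasting is not available for real analytic curves:
a closed analytic curve that contains an arc of an ellipse is that ellipse.
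There is also no reason for an analytic approximation to keep a region dark.
L. Stoyanov \cite{StoyanovSantalo} proved that the trapped rays still have
positive measure after a small perturbation, but, as Castle points out, this
says nothing about hidden sets. To our knowledge, Straus's questions have
remained open for rooms with real analytic boundary.

We answer both questions in the negative. The main theorem says that smooth
curves of Penrose's type can be approximated by real analytic curves that keep
their dark regions. It gives unilluminable analytic rooms
(Corollary \ref{cor:room}) and analytic obstacles with hidden sets
(Corollary \ref{cor:obstacle}). Stoyanov \cite{StoyanovAnalytic} showed that
real analytic obstacles, possibly disconnected, are determined by their
scattering length spectrum under nondegeneracy conditions and a condition on
the trapped set. By Corollary \ref{cor:obstacle}, in the plane analyticity
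alone is not enough.

In Penrose's room the light is confined by the rays through the foci. These
rays are asymptotic, in both time directions, to the periodic ray along the
major axis, and they form a separatrix. We give up the focusing property and
keep only the separatrix, which is allowed to reflect near the foci instead of
at them. The periodic ray is degenerate, because it grazes the wall at the
foci. We control it by fixing finite jets of the boundary at its four points
of contact. K. Burns and M. Gerber \cite{BurnsGerber} fixed finite jets along
degenerate closed geodesics in the same way to pass from smooth to analytic
metrics with ergodic geodesic flow.

Finite jets do not suffice here, since the existence of the separatrix is a
condition of infinite codimension. Indeed, A. Delshams and R. Ram\'{\i}rez-Ros
\cite{DelshamsRamirez} showed that nontrivial symmetric entire perturbations
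of an elliptic billiard split its separatrices. The key step is
Proposition \ref{pro:inverse}. It shows that the Poincar\'e--Melnikov
potential can be prescribed by a perturbation that is analytic along the whole
closed curve, with complex singularities close to the mirror. Its proof is the
classical method for the Cousin problem, a cutoff followed by a
$\overline{\partial}$ correction. We combine it with Newton's method, in the
Lagrangian form of M. Levi and J. Moser \cite{LeviMoser}, to restore the
separatrix (Proposition \ref{pro:solution}). Section \ref{sec:proof} shows that
the new separatrix confines the light.

\section{Construction of Unilluminable Real Analytic Rooms}\label{sec:construction}

Let $a=\cosh\frac12$ and $c=\sinh\frac12$. The ellipse $x^{2}/a^{2}+y^{2}=1$
has vertices $P_{\pm}=(\pm a,0)$ and foci $F_{\pm}=(\pm c,0)$. Let $I$ be the
segment $[P_{-},P_{+}]$, let $J(x,y)=(-x,y)$, and let $s_{0}=3\pi/4$. Fix an
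integer $m\ge1$ and a point $o$ on the $y$-axis, and let $\Theta$ be the
clockwise rotation about $o$ through the angle $2\pi/m$. A curve
$\gamma:\R\to\R^{2}$ is \emph{symmetric} if
\[
\gamma(-s)=J\gamma(s)\quad\text{and}\quad\gamma(s+2\pi)=\Theta\gamma(s).
\]
Let $\gamma_{0}$ be a symmetric $C^{\infty}$ curve that embeds $\R/2\pi m\Z$
and satisfies the following conditions:
\begin{enumerate}
\item $\gamma_{0}(s)=(a\sin s,\cos s)$ for $s$ in a neighborhood of
$[-\pi/2,\pi/2]$.
\item $\gamma_{0}(s_{0}+r)=F_{+}+(-r,-r^{2}/2)$ for $r$ near $0$.
\item The curve meets the closed half ellipse
$\{x^{2}/a^{2}+y^{2}\le1,\ y\ge0\}$ only in $\gamma_{0}([-\pi/2,\pi/2])$ and in
the two points $F_{\pm}$.
\end{enumerate}

Suppose that $\gamma$ is symmetric, is sufficiently $C^{2}$ close to
$\gamma_{0}$, and agrees with $\gamma_{0}$ to third order at $\pm\pi/2$ and
$\pm s_{0}$. Its image $\Gamma$ meets $I$ only at $P_{\pm}$ and $F_{\pm}$. The
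arc $\gamma([-\pi/2,\pi/2])$, which we call the \emph{dome}, bounds a convex
open set $D$ together with $I$. Near each $F_{\pm}$ the curve is a concave
graph, tangent to $I$ from below, which we call the \emph{wall}. Let $\Omega$
be the component of $\R^{2}\setminus\Gamma$ that contains $D$. The three open
segments into which $F_{\pm}$ divide $I$ are crosscuts of $\Omega$, so
$\Omega\setminus I$ has four components. They are $D$; the \emph{pocket}
$U_{+}$, bounded by $\gamma([\pi/2,s_{0}])$ and $[F_{+},P_{+}]$; the pocket
$U_{-}=JU_{+}$; and a component $N$ with $\overline{N}\cap I=[F_{-},F_{+}]$.
Let $G$ be the closure of $D\cup U_{+}\cup U_{-}$.

We call $\gamma_{0}$ a \emph{Penrose curve} if it also satisfies:
\begin{enumerate}
\item[(4)] For $\gamma=\gamma_{0}$, the sets
$G,\Theta G,\dots,\Theta^{m-1}G$ are bounded and pairwise disjoint.
\end{enumerate}
Our main theorem is the following.

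\begin{thm}\label{thm:main}
Let $\gamma_{0}$ be a Penrose curve, let $l\ge2$ and $\epsilon>0$, and let $B$
be the union of the closed disks of radius $\epsilon$ about $F_{+}$ and
$F_{-}$. There is a symmetric real analytic curve $\gamma$, with
$\|\gamma-\gamma_{0}\|_{C^{l}}<\epsilon$ and agreeing with $\gamma_{0}$ to
third order at $\pm\pi/2$ and $\pm s_{0}$, such that no light ray in
$\overline{\Omega}$ that starts outside $G\cup B$ meets
$(U_{+}\cup U_{-})\setminus B$.
\end{thm}

\begin{cor}\label{cor:room}
For every $n\ge1$ and $\delta>0$ there is a room $\Omega$ with real analytic
boundary in which any $n$ sources leave dark an open set of area greater than
$(1-\delta)\operatorname{area}(\Omega)$. In particular, there exist
unilluminable rooms with real analytic boundary.
\end{cor}

\begin{proof}
Assume $\delta<1$, and take $m>2n/\delta$. Consider the sector of angle $\pi/m$
at $o$ that lies clockwise from the upward vertical ray. Place $o$ so far below
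$I$ that the right half of the half ellipse lies in this sector and misses its
second side. We draw $\gamma_{0}|[0,\pi]$ in the sector. It follows the ellipse
from $(0,1)$ to just below $P_{+}$. It then runs along a thin channel to a
large disk far from $o$, goes around the disk, and returns along the channel to
touch $F_{+}$ as in (2). Finally it descends to the second side of the sector,
and ends on a segment perpendicular to that side. Extending by symmetry gives a
Penrose curve that bounds a room. If the disk is large enough, the $2m$ pockets
$\Theta^{j}U_{\pm}$ fill more than $1-\delta/2$ of the area.

Apply Theorem \ref{thm:main} with small $\epsilon$. The $m$ sets
$\Theta^{j}(G\cup B)$ are pairwise disjoint, and the sets
$\Theta^{j}((U_{+}\cup U_{-})\setminus B)$ still fill more than $1-\delta/2$ of
the area. Any $n$ sources miss at least $m-n$ of the former sets, and by
symmetry the corresponding latter sets are dark. Their share of the area
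exceeds $(1-\delta/2)^{2}>1-\delta$.
\end{proof}

\begin{cor}\label{cor:obstacle}
There is an obstacle $\mathcal{O}$ with real analytic boundary that has a
nonempty hidden set. For all closed disks $\mathcal{B}$ in this set, the rays
that come from infinity and reflect in $\mathcal{O}\cup\mathcal{B}$ are the
same. Hence neither the travelling times nor the sojourn times of these rays
determine a planar compact set with real analytic boundary and connected
complement.
\end{cor}

\begin{proof}
Take $m=1$ and a small pocket below $[F_{+},P_{+}]$. From $F_{+}$, continue
$\gamma_{0}$ below the pocket, around it, and over the dome, so that it ends
perpendicularly on the $y$-axis at $s=\pi$. This gives a Penrose curve for
which $\Omega$ is unbounded. By Theorem \ref{thm:main}, the set
$(U_{+}\cup U_{-})\setminus B$ is hidden, and it is nonempty for small
$\epsilon$. A ray from infinity never reaches a disk placed in it.
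\end{proof}

\begin{rem}
One room cannot serve for all $n$ in Corollary \ref{cor:room}. If
$\partial\Omega$ is $C^{1}$, each point of $\overline{\Omega}$ has a relative
neighborhood that is directly visible from a single point. By compactness,
finitely many sources illuminate the room.
\end{rem}

For the rest of the paper we fix a Penrose curve $\gamma_{0}$. The letter $C$
and the symbol $O(\cdot)$ refer to constants that depend only on $\gamma_{0}$.
We write $u\asymp v$ if $C^{-1}|v|\le|u|\le C|v|$. The dot product is extended
bilinearly to $\C^{2}$, and lengths and angles are extended by analytic
continuation.

\section{The Length Function and the Separatrix Equation}

Let $\sigma(t)=\arcsin(\tanh t)$. It maps $\{|\im t|<\pi/2\}$ conformally onto
$\{|\re s|<\pi/2\}$, and $\sigma'=\cos\sigma=\sech t$. Put
\[
S_{\rho}=\{t\in\C:|\im t|<\rho\},\qquad\omega(t)=e^{-|\re t|}.
\]
On $S_{1}$ we have $\sech t\asymp\omega(t)$. Choose $d\in(0,\pi/8)$ so small
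that $\gamma_{0}$ extends holomorphically to the $8d$-neighborhood of
$[-\pi/2,\pi/2]\cup\{\pm s_{0}\}$, and let $\Delta=\{r\in\C:|r|<d\}$. We will
decrease $d$ once more below.

We parametrize the dome and the wall at $F_{-}$ by
\begin{align*}
Z(t)&=\gamma(\sigma(t))=Z_{0}(t)+p(t)\sech^{4}t, & Z_{0}(t)&=(a\tanh t,\sech t),\\
W(r)&=\gamma(-s_{0}-r)=W_{0}(r)+w(r)r^{4}, & W_{0}(r)&=F_{-}+(r,-r^{2}/2).
\end{align*}
The $\C^{2}$-valued functions $p$ and $w$ describe the perturbation of
$\gamma_{0}$. Symmetry gives $p(-t)=Jp(t)$. We always take $w$ holomorphic on
$\Delta$, and we write $\|w\|=\sup_{\Delta}|w|$.

Given points $Q_{1},Q_{2}$ near the dome, let $\alpha(r)$, $\pi-\beta(r)$ and
$\tau(r)$ be the polar angles of $Q_{1}-W(r)$, $Q_{2}-W(r)$ and $W'(r)$. The
path from $Q_{1}$ through $W(r)$ to $Q_{2}$ obeys the law of reflection when
\[
g(r):=\alpha(r)-\beta(r)-2\tau(r)=0.
\]
Its length $\Lambda(r)=|Q_{1}-W(r)|+|Q_{2}-W(r)|$ satisfies
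\begin{equation}\label{eq:Lambda}
\Lambda'=2|W'|\sin\frac{\alpha+\beta}{2}\,\sin\frac{g}{2}.
\end{equation}

Consider first $w=0$, $Q_{1}=Z_{0}(t)$ and $Q_{2}=Z_{0}(-t')$. We have
$|Z_{0}(t)-F_{-}|=a+c\tanh t$. The half-angle formula and $a+c=e^{1/2}$ give
$\tan(\alpha(0)/2)=e^{-t-1/2}$, and similarly for $\beta$. Thus
\begin{equation}\label{eq:angles}
\alpha(0)=\tfrac{\pi}{2}-\sigma(t+\tfrac12),\qquad
\beta(0)=\tfrac{\pi}{2}-\sigma(t'-\tfrac12).
\end{equation}
So the ray reflects at $F_{-}$ exactly when $t'=t+1$. In this case $g'(0)$
equals
\[
g_{0}(t):=2+\sech(t+\tfrac12)\left(\frac{1}{a+c\tanh t}+\frac{1}{a-c\tanh(t+1)}\right).
\]
For real $t$ this is at least $2$, even in the grazing limits $t\to\pm\infty$.

The pairs $(Z_{0}(t),Z_{0}(-t-1))$, $-\infty\le t\le\infty$, form a compact
arc. Take $d$ small. For $(Q_{1},Q_{2})$ in a small complex neighborhood of
this arc and for small $\|w\|$, we have $\re g'\ge1$ on $\{|r|\le d/2\}$. After
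shrinking the neighborhood, $g$ has a unique zero $r_{*}$ in this disk. It
depends holomorphically on $(Q_{1},Q_{2},w)$, and $|r_{*}|\le|g(0)|$. We define
$\ell(Q_{1},Q_{2},w)=\Lambda(r_{*})$. Both $r_{*}$ and $\ell$ are unchanged
when $Q_{1}$ and $Q_{2}$ are exchanged. Let $e_{i}$ be the unit vector from
$W(r_{*})$ toward $Q_{i}$. Since $\Lambda'(r_{*})=0$, the first variation of
$\ell$ is
\begin{equation}\label{eq:firstvar}
\dot{\ell}=e_{1}\cdot\dot{Q}_{1}+e_{2}\cdot\dot{Q}_{2}
-(e_{1}+e_{2})\cdot\dot{w}(r_{*})r_{*}^{4}.
\end{equation}

Write $\xi=t'-t-1$. For a small $b>0$, consider the domain where $|\im t|$,
$|\im t'|$, $|\xi|$, $|q|$, $|q'|$ and $\|w\|$ are less than $b$. On it we set
\begin{align*}
\Phi(t,t',q,q',w)={}&\ell\big(Z_{0}(t)+q\sech^{4}t,\ J(Z_{0}(t')+q'\sech^{4}t'),\ w\big)\\
&-2a-c(\tanh t-\tanh t').
\end{align*}
Let $\Phi_{0}(t,t')=\Phi(t,t',0,0,0)$ and $\Psi=\Phi-\Phi_{0}$.

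\begin{lem}\label{lem:length}
If $b$ is sufficiently small, the following hold on this domain, with
$\omega=\omega(t)$.
\begin{enumerate}
\item $|r_{*}|\le C\omega(|\xi|+|q|+|q'|)$.
\item The first derivatives of $\Phi_{0}$ are $O(\omega^{3}|\xi|)$, and
\[
\partial_{t}\partial_{t'}\Phi_{0}=\frac{\sech^{3}(t+\frac12)}{g_{0}(t)}+O(\omega^{3}|\xi|).
\]
\item The derivatives of $\Psi$ of order at most $2$ in $(t,t',q,q')$ are
$O(\omega^{4})$. Those taken in $(t,t')$ alone are
$O(\omega^{4}(|q|+|q'|+\|w\|))$.
\end{enumerate}
\end{lem}

\begin{proof}
The value $g(0)$ does not depend on $w$. By (\ref{eq:angles}),
\[
g(0)=\sigma(t+\tfrac12+\xi)-\sigma(t+\tfrac12)+O(\omega^{4}(|q|+|q'|)).
\]
This proves (1).

Suppose $q=q'=0$ and $w=0$. Then $\Lambda(0)=2a+c(\tanh t-\tanh t')$, so
$\Phi_{0}=\int_{0}^{r_{*}}\Lambda'(r)\,dr$. Along the segment from $0$ to
$r_{*}$,
\begin{align*}
\sin\frac{\alpha+\beta}{2}&=\sech(t+\tfrac12)+O(\omega|\xi|),\\
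g(r)&=\xi\sech(t+\tfrac12)+g_{0}(t)r+O(\omega|\xi|^{2}).
\end{align*}
Hence (\ref{eq:Lambda}) gives
\[
\Phi_{0}=-\frac{\sech^{3}(t+\frac12)}{2g_{0}(t)}\,\xi^{2}+O(\omega^{3}|\xi|^{3}).
\]
Next, integrate (\ref{eq:firstvar}) along the segment from $(0,0,0)$ to
$(q,q',w)$. Since $r_{*}=O(\omega)$, we obtain
$|\Psi|\le C\omega^{4}(|q|+|q'|+\|w\|)$. Statements (2) and (3) follow from
Cauchy's estimates, after $b$ is halved.
\end{proof}

For given $p$ and $w$, let $L(t,t')=\Phi(t,t',p(t),p(t'),w)$, and denote its
partial derivatives by subscripts. We look for a family of rays, indexed by
$t$, that go from $Z(K(t))$ by way of the wall at $F_{-}$ to $Z(-K(t+1))$. Here
$K(t)=t+k(t)$ is an unknown odd function. The mirror image of the family under
$J$ uses the wall at $F_{+}$. We will see that the two families fit together at
the dome if $K$ solves the \emph{separatrix equation}
\begin{equation}\label{eq:separatrix}
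E(t):=L_{2}(K(t-1),K(t))+L_{1}(K(t),K(t+1))=0.
\end{equation}
For $\gamma_{0}$, a solution is $K(t)=t$. We use the norms
\[
\|k\|_{\rho}=\sup_{S_{\rho}}\left(|k(t)|+\frac{|k(t+1)-k(t)|}{\omega(t)}\right),
\qquad|E|_{\rho}=\sup_{S_{\rho}}\frac{|E(t)|}{\omega(t)^{4}}.
\]

\begin{defn}
A triple $(k,p,w)$ of holomorphic functions, real on the real axis, is
\emph{$\eta$-admissible on $S_{\rho}$} if:
\begin{enumerate}
\item $k$ is odd and defined on $S_{\rho}$, and
$\|k\|_{\rho},\|k'\|_{\rho}\le\eta$.
\item $p$ is defined on $K(S_{\rho})$, where it satisfies $p(-t)=Jp(t)$ and
$|p|,|p'|\le\eta$.
\item $\|w\|\le\eta$.
\end{enumerate}
\end{defn}

When $\eta\le1/2$, the map $K$ is injective on $S_{\rho}$. Moreover,
\begin{equation}\label{eq:disks}
K\big(\{u:|u-t|<2\delta\}\big)\supset\{u:|u-K(t)|<\delta\}
\quad\text{for }t\in S_{\rho-2\delta}.
\end{equation}

For an admissible triple, let $r(t)$ and $e(t)$ be the values of $r_{*}$ and
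$e_{1}$ for $Q_{1}=Z(K(t))$ and $Q_{2}=Z(-K(t+1))=Z(K(-1-t))$. Replacing $t$ by
$-1-t$ exchanges $Q_{1}$ and $Q_{2}$. Therefore $r(-1-t)=r(t)$ and
$e_{2}=e(-1-t)$. By (\ref{eq:firstvar}), and since the terms $c\sech^{2}K(t)$
cancel,
\begin{equation}\label{eq:normal}
E(t)=\mathbf{n}(t)\cdot Z'(K(t)),\qquad\text{where }\mathbf{n}(t)=e(t)+Je(-t).
\end{equation}
Finally, we put $\nu(s)=(\sin(s/m),\cos(s/m))$ and
\[
A(t)=K'(t)K'(t+1)L_{12}(K(t),K(t+1)),\qquad
\mu(t)=\mathbf{n}(t)\cdot\nu(\sigma(K(t))).
\]

\begin{lem}\label{lem:admissible}
There are constants $0<\rho_{0}\le b/4$ and $0<\eta_{0}\le\rho_{0}/8$ such that
the following holds. If a triple is $\eta$-admissible on $S_{\rho}$, with
$\eta\le\eta_{0}$ and $\rho\le\rho_{0}$, then on $S_{\rho}$
\[
|r|\le C\eta\omega,\qquad|E|\le C\eta\omega^{4},\qquad
A\asymp\omega^{3},\qquad\mu\asymp1.
\]
Moreover, $E$ is odd, $\mu$ is even, and $A(-1-t)=A(t)$.
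\end{lem}

\begin{proof}
At $(K(t),K(t+1))$ we have $|\xi|\le\eta\omega$. The derivatives $L_{1}$,
$L_{2}$ and $L_{12}$ involve $p$ and $p'$, but not $p''$. So the first three
estimates follow from Lemma \ref{lem:length}; note that $g_{0}\asymp1$ on a
thin strip.

For the zero triple and real $t$, the vector $\mathbf{n}(t)$ is the sum of the
unit vectors from the two foci to $Z_{0}(t)$. Its length is bounded below, and
it is a positive multiple of $(\sin s,a\cos s)$, where $s=\sigma(t)$. Since
$\sin s\sin(s/m)+a\cos s\cos(s/m)>0$ on the closed interval $[-\pi/2,\pi/2]$,
the function $\mu$ has a positive lower bound. In general $\mu(t)$ differs by
$O(\rho+\eta)$ from this unperturbed value at $\re t$.

The symmetries follow from $L(t,t')=L(-t',-t)$,
$\mathbf{n}(-t)=J\mathbf{n}(t)$ and $\nu(-s)=J\nu(s)$.
\end{proof}

We take $\rho_{0}$ so small that $\sigma(S_{2\rho_{0}})$ lies within distance
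$d$ of $[-\pi/2,\pi/2]$.

\section{Analytic Corrections of the Boundary}

Let
\[
\Pi(s)=\cos^{4}s\,(\cos s-\cos s_{0})^{4}.
\]
If $f$ is even and $2\pi$-periodic, then replacing $\gamma$ by
$\gamma+\Pi f\nu$ preserves the symmetry and the third order jets at $\pm\pi/2$
and $\pm s_{0}$. It adds to $p$ and $w$ the functions
\[
p_{f}(t)=(\sech t-\cos s_{0})^{4}(f\nu)(\sigma(t)),\qquad
w_{f}(r)=r^{-4}(\Pi f\nu)(-s_{0}-r).
\]
The function $f$ must be analytic along the whole real line. For a constant
$\theta>0$ to be chosen below, let
\begin{align*}
Y&=\{s:|\im s|<1,\ \re s\in(\tfrac{\pi}{2}-\theta,\tfrac{3\pi}{2}+\theta)+2\pi\Z\},\\
X(K,\rho)&=Y\cup\big(\sigma(K(S_{\rho}))+2\pi\Z\big).
\end{align*}
The open set $X(K,\rho)$ contains $\R$ and $-s_{0}-\Delta$. It is thin only
along the dome and its rotated copies. Let $\mathcal{H}(K,\rho)$ be the space
of bounded holomorphic functions on it that are even, $2\pi$-periodic, and real
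on $\R$, with the supremum norm. For $f$ in this space,
\begin{equation}\label{eq:pf}
\sup_{K(S_{\rho})}|p_{f}|+\|w_{f}\|\le C\|f\|.
\end{equation}

Let $\dot{L}$ be the derivative of $L$ in the direction $(p_{f},w_{f})$. The
associated Poincar\'e--Melnikov potential is
\[
Tf(t)=\sum_{j\in\Z}\dot{L}(K(t+j),K(t+j+1)).
\]
By (\ref{eq:firstvar}), the terms are $O(\|f\|\,\omega(t+j)^{4})$. So $Tf$
belongs to the Banach space $\mathcal{V}_{\rho}$ of bounded holomorphic
functions on $S_{\rho}$ that are even, $1$-periodic, and real on $\R$.
Collecting the two terms of (\ref{eq:firstvar}) that belong to each point of
the dome gives
\begin{equation}\label{eq:T}
Tf(t)=\sum_{j}\big[\mu\cdot(\Pi f)\circ\sigma\circ K\big](t+j)
+\sum_{j}\lambda(t+j)\,(\Pi f)(-s_{0}-r(t+j)),
\end{equation}
where $\lambda=-(e_{1}+e_{2})\cdot\nu(-s_{0}-r)$ is bounded.

\begin{prop}\label{pro:inverse}
The constant $\theta$ can be chosen so that the following holds for every
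triple that is $\eta_{0}$-admissible on $S_{\rho}$, with $\rho\le\rho_{0}$. For
every $V\in\mathcal{V}_{\rho}$ there is $f\in\mathcal{H}(K,\rho)$ with $Tf=V$
and $\|f\|\le C\|V\|$.
\end{prop}

\begin{proof}
In this proof $x=\re t$, and the constants do not depend on the large number
$R$ chosen at the end. The entire function
\[
\chi(t)=\pi^{-1/2}\int_{-1/2}^{1/2}e^{-(t-u)^{2}}du
\]
is even, satisfies $\sum_{j}\chi(t+j)=1$, and is $O(e^{-x^{2}+|x|})$ on
$S_{1}$. Let $\psi:\R\to[0,1]$ be smooth and even, with $|\psi'|\le2$, equal to
$1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$. Define $H$ on
$\sigma(K(S_{\rho}))$ by
\[
H(\sigma(K(t)))=\frac{\psi(x)\chi(t)V(t)}{\mu(t)\,\Pi(\sigma(K(t)))}.
\]
Choose $\theta=\theta(R)$ so that $\overline{Y}$ misses the compact set
$\sigma(\{|\re t|\le R+2,\ |\im t|\le1\})$. Then $H$ vanishes at the points of
its domain that lie in $Y$. Extended periodically, and by zero on $Y$, it is a
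smooth function on $X(K,\rho)$.

We have $\Pi\circ\sigma\circ K\asymp\omega^{4}$ and
$(\sigma\circ K)'\asymp\omega$. Hence $|H|\le C\|V\|$. The derivative
$\overline{\partial}H$ vanishes unless $R\le|x|\le R+1$, and there
\[
|\overline{\partial}H|\le Ce^{-x^{2}+6|x|}\|V\|\le Ce^{-R^{2}/2}\|V\|.
\]
Put
\[
H_{1}(s)=\frac{1}{2\pi}\int_{\sigma(K(S_{\rho}))}
\cot\frac{s-z}{2}\;\overline{\partial}H(z)\,d\operatorname{area}(z).
\]
This function is continuous, even, $2\pi$-periodic, and real on $\R$. It
satisfies $|H_{1}|\le Ce^{-R^{2}/2}\|V\|$ for $|\im s|<1$. The kernel has the
singularity $1/(\pi(s-z))$, so
$\overline{\partial}H_{1}=\overline{\partial}H$ on $X(K,\rho)$ in the sense of
distributions. Thus $f_{V}=H-H_{1}$ belongs to $\mathcal{H}(K,\rho)$. It
depends linearly on $V$, and $\|f_{V}\|\le C\|V\|$.

Now insert $f_{V}$ in (\ref{eq:T}). The function $H$ does not contribute to the
second sum. Since $V$ is periodic, its contribution to the first sum is
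\[
V(t)\sum_{j}\psi(x+j)\chi(t+j)=V(t)+O(e^{-R^{2}/2}\|V\|).
\]
In both sums the factor $\Pi$ is $O(\omega(t+j)^{4})$, so the total
contribution of $H_{1}$ is $O(e^{-R^{2}/2}\|V\|)$. Fix $R$ so large that
$\|Tf_{V}-V\|\le\frac12\|V\|$. Then the operator $V\mapsto Tf_{V}$ on
$\mathcal{V}_{\rho}$ has an inverse of norm at most $2$, which proves the
proposition.
\end{proof}

\section{Solution of the Separatrix Equation}

The next lemma is one step of Newton's method. The boundary is corrected first,
and then $K$.

\begin{lem}\label{lem:step}
There is a constant $C_{1}$ with the following property. Let $(k,p,w)$ be
$\eta$-admissible on $S_{\rho}$, where $\eta\le\eta_{0}/2$ and
$\rho_{0}/2\le\rho\le\rho_{0}$. Let $0<\delta\le\rho_{0}/12$, and suppose
$|E|_{\rho}\le\varepsilon$ with $0<\varepsilon\le\delta^{2}/C_{1}$. Then there
are $f\in\mathcal{H}(K,\rho)$ and an odd function $v$, with
$\|f\|\le C_{1}\varepsilon$ and
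$\|v\|_{\rho-3\delta}\le C_{1}\varepsilon/\delta$, such that
$(k+v,p+p_{f},w+w_{f})$ is $(\eta+C_{1}\varepsilon/\delta^{2})$-admissible on
$S_{\rho-3\delta}$, and its error $\widetilde{E}$ satisfies
\[
|\widetilde{E}|_{\rho-3\delta}\le C_{1}\varepsilon^{2}/\delta^{4}.
\]
\end{lem}

\begin{proof}
We write $u^{\pm}(t)=u(t\pm1)$. The function $M(t)=\sum_{j}(K'E)(t+j)$ is odd,
$1$-periodic and $O(\varepsilon)$. So $V(t)=-\int_{0}^{t}M$ belongs to
$\mathcal{V}_{\rho}$, and $\|V\|\le C\varepsilon$. Let $f$ be given by
Proposition \ref{pro:inverse}. The derivative of $E$ in the direction
$(p_{f},w_{f})$ is the odd function
\[
\dot{E}=\dot{L}_{2}(K^{-},K)+\dot{L}_{1}(K,K^{+}).
\]
By (\ref{eq:firstvar}) and (\ref{eq:pf}), we have
$\dot{L}=O(\varepsilon\omega^{4})$. Cauchy's estimate and (\ref{eq:disks}) give
$|\dot{E}|_{\rho-\delta}\le C\varepsilon/\delta$. In the same way,
$|p_{f}'|\le C\varepsilon/\delta$ on $K(S_{\rho-\delta})$. Differentiating the
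series for $Tf$ and shifting the index, we find
\[
\sum_{j}(K'\dot{E})(t+j)=(Tf)'(t)=-M(t).
\]
Therefore the odd function $u=-K'(E+\dot{E})$ satisfies $\sum_{j}u(t+j)=0$.
Define
\[
z(t)=\sum_{j\le0}u(t+j)=-\sum_{j\ge1}u(t+j).
\]
Using the first series for $\re t\le0$ and the second for $\re t\ge0$, we get
$|z|_{\rho-\delta}\le C\varepsilon/\delta$. Also $z-z^{-}=u$ and
$z(-1-t)=z(t)$. By Lemma \ref{lem:admissible}, the quotient $z/A$ has the same
symmetry and is $O(\omega\varepsilon/\delta)$. Hence
\[
\phi(t)=\frac12\sum_{j\ge1}\frac{z}{A}(t-j)-\frac12\sum_{j\ge0}\frac{z}{A}(t+j)
\]
is odd, satisfies $A(\phi^{+}-\phi)=z$, and has
$\|\phi\|_{\rho-\delta}\le C\varepsilon/\delta$. Put $v=K'\phi$. Since
$\|k'\|_{\rho}\le\eta$, we obtain
\[
\|v\|_{\rho-\delta}\le C\varepsilon/\delta,\qquad
\|v'\|_{\rho-2\delta}\le C\varepsilon/\delta^{2}.
\]

The derivative of $E$ with respect to $K$ is
\[
DE[v]=L_{12}(K^{-},K)v^{-}+\big(L_{22}(K^{-},K)+L_{11}(K,K^{+})\big)v
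+L_{12}(K,K^{+})v^{+}.
\]
In particular $DE[K']=E'$. As in \cite{LeviMoser}, subtraction gives
\[
K'\,DE[K'\phi]-K'\phi E'=A(\phi^{+}-\phi)-A^{-}(\phi-\phi^{-})=u.
\]
Consequently
\begin{equation}\label{eq:linear}
E+\dot{E}+DE[v]=\phi E',\qquad
|\phi E'|_{\rho-\delta}\le C\varepsilon^{2}/\delta^{2}.
\end{equation}

It remains to estimate the nonlinear terms. Let
$\zeta_{0}=\delta^{2}/(C_{2}\varepsilon)$, with $C_{2}$ a large constant, and
let $\zeta\in\C$ satisfy $|\zeta|\le\zeta_{0}$. Then
$\|\zeta v\|_{\rho-\delta}\le\delta/2$. By (\ref{eq:disks}), $K+\zeta v$ maps
$S_{\rho-3\delta}$ into $K(S_{\rho-\delta})$. On the latter set $p+\zeta p_{f}$
and its derivative are bounded by $\eta_{0}$, and also
$\|w+\zeta w_{f}\|\le\eta_{0}$. Thus, for $t\in S_{\rho-3\delta}$, the error
$E_{\zeta}(t)$ of the triple $(k+\zeta v,p+\zeta p_{f},w+\zeta w_{f})$ is
holomorphic in $\zeta$. By Lemma \ref{lem:length}, it is $O(\omega(t)^{4})$.
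For $C_{1}\ge2C_{2}$ we have $\zeta_{0}\ge2$, and Cauchy's estimates in $\zeta$
give
\[
\big|\widetilde{E}-(E+\dot{E}+DE[v])\big|_{\rho-3\delta}\le C\zeta_{0}^{-2}
\le C\varepsilon^{2}/\delta^{4}.
\]
Together with (\ref{eq:linear}), this proves the bound on $\widetilde{E}$. The
estimates for $v$, $v'$, $p_{f}$, $p_{f}'$ and $w_{f}$ show that the new triple
is admissible with the stated constant.
\end{proof}

To start the iteration we need an analytic approximation of $\gamma_{0}$ that
is accurate on a \emph{fixed} complex neighborhood of the dome and the walls.

\begin{lem}\label{lem:start}
For every $\eta>0$ there is a symmetric entire curve $\gamma_{1}$, with
$\|\gamma_{1}-\gamma_{0}\|_{C^{l}}\le\eta$ and agreeing with $\gamma_{0}$ to
third order at $\pm\pi/2$ and $\pm s_{0}$, whose triple $(0,p,w)$ is
$\eta$-admissible on $S_{\rho_{0}}$.
\end{lem}

\begin{proof}
Let $u(s)$ be the vector $\gamma_{0}(s)-o$ rotated counterclockwise through the
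angle $s/m$. Symmetry of the curve means that $u$ is $2\pi$-periodic and
$u(-s)=Ju(s)$. The entire functions
\[
u_{n}(s)=\sqrt{n/\pi}\int_{\R}e^{-n(s-z)^{2}}u(z)\,dz
\]
have the same two properties, and they converge to $u$ in $C^{\infty}(\R)$.

They also converge uniformly on the complex $2d$-neighborhood of
$[-\pi/2,\pi/2]\cup\{\pm s_{0}\}$. To see this, replace the part $|z-\re s|\le4d$
of the contour by the parallel segment through $s$ and two vertical segments.
The integral over the parallel segment tends uniformly to $u(s)$. On the rest
of the contour $\re\,(s-z)^{2}\ge12d^{2}$, so that part tends to zero.

Subtract from $u_{n}$ a trigonometric polynomial that has the same third order
jets as $u_{n}-u$ at $\pm\pi/2$ and $\pm s_{0}$. It can be chosen of fixed
degree, with the same symmetry as $u$, and with coefficients tending to zero.
Rotate back and add $o$. We obtain symmetric entire curves with the required
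jets that converge to $\gamma_{0}$ in both senses above. By the maximum
principle, the convergence persists on the $d$-neighborhood after division by
$\cos^{4}s$ near the dome, and by $(s+s_{0})^{4}$ near $-s_{0}$. Hence $p\to0$
uniformly on $S_{2\rho_{0}}$ and $\|w\|\to0$. Cauchy's estimate gives $p'\to0$
uniformly on $S_{\rho_{0}}$.
\end{proof}

\begin{prop}\label{pro:solution}
For every $\eta>0$ there are a symmetric real analytic curve $\gamma$ and a
function $k$ with the following properties. The curve satisfies
$\|\gamma-\gamma_{0}\|_{C^{l}}\le\eta$ and agrees with $\gamma_{0}$ to third
order at $\pm\pi/2$ and $\pm s_{0}$. The triple $(k,p,w)$ is $\eta$-admissible
on $S_{\rho_{0}/8}$, and $E=0$.
\end{prop}

\begin{proof}
Let $\varepsilon_{0}$ be small. By Lemmas \ref{lem:start} and
\ref{lem:admissible}, there is a curve $\gamma_{1}$, within $\varepsilon_{0}$
of $\gamma_{0}$ in $C^{l}$, whose triple is $\varepsilon_{0}$-admissible on
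$S_{\rho_{0}}$ and has $|E|_{\rho_{0}}\le\varepsilon_{0}$. For $i\ge0$ put
\[
\delta_{i}=2^{-i}\rho_{0}/12,\qquad\rho_{i+1}=\rho_{i}-3\delta_{i},\qquad
\varepsilon_{i}=32^{-i}\varepsilon_{0}.
\]
Then $\rho_{i}$ decreases to $\rho_{0}/2$. If
$\varepsilon_{0}\le\delta_{0}^{4}/(32C_{1})$, then
$\varepsilon_{i}\le\delta_{i}^{2}/C_{1}$ and
$C_{1}\varepsilon_{i}^{2}/\delta_{i}^{4}\le\varepsilon_{i+1}$. Moreover,
$\sum_{i}\varepsilon_{i}/\delta_{i}^{2}\le C\varepsilon_{0}$. So for small
$\varepsilon_{0}$ we can apply Lemma \ref{lem:step} indefinitely. We obtain
triples $(k_{i},p_{i},w_{i})$ that are $C\varepsilon_{0}$-admissible on
$S_{\rho_{i}}$, with errors at most $\varepsilon_{i}$, and corrections
$f_{i}\in\mathcal{H}(K_{i},\rho_{i})$ with $\|f_{i}\|\le C_{1}\varepsilon_{i}$.

Since $|k_{i}|\le\rho_{0}/8$, Rouch\'e's theorem shows that
$K_{i}(S_{\rho_{i}})\supset S_{\rho_{0}/4}$. Thus all the $f_{i}$ are
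holomorphic on the fixed neighborhood $Y\cup(\sigma(S_{\rho_{0}/4})+2\pi\Z)$ of
$\R$. There $f=\sum_{i}f_{i}$ converges uniformly, and
$|f|\le C\varepsilon_{0}$. The curve $\gamma=\gamma_{1}+\Pi f\nu$ is therefore
real analytic. It is symmetric, has the required jets, and tends to
$\gamma_{0}$ in $C^{l}$ as $\varepsilon_{0}\to0$.

The $k_{i}$ converge uniformly on $S_{\rho_{0}/2}$ to a function $k$. The
$p_{i}$ and $w_{i}$ converge uniformly, on $S_{\rho_{0}/4}$ and on $\Delta$, to
the functions $p$ and $w$ of $\gamma$. Since
$K(S_{\rho_{0}/8})\subset S_{\rho_{0}/4}$, the limit triple is
$C\varepsilon_{0}$-admissible on $S_{\rho_{0}/8}$, and its error vanishes.
\end{proof}

\section{Proof That the Pockets Are Dark}\label{sec:proof}

Let $\gamma$ and $K$ be given by Proposition \ref{pro:solution}, with $\eta$
small. From now on all variables are real. The map $K$ is an odd diffeomorphism
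of $\R$, so $Q(t)=Z(K(t))$ parametrizes the dome without its endpoints. The
height of $Q(t)$ above $I$ is comparable to $\omega(t)$. Let $\Sigma(t)$ be the
segment from $W(r(t))$ to $Q(t)$. These segments satisfy two reflection laws:
\begin{enumerate}
\item[(R1)] $\Sigma(t)$ and $\Sigma(-1-t)$ are exchanged by reflection in the
normal to the wall at their common endpoint $W(r(t))$.
\item[(R2)] The lines of $\Sigma(t)$ and $J\Sigma(-t)$ are exchanged by
reflection in the normal to the dome at their common endpoint $Q(t)$.
\end{enumerate}
Both statements refer to the directions of the segments. The first is the
definition of $r(t)$. For the second, (\ref{eq:normal}) and $E=0$ show that the
sum $\mathbf{n}(t)$ of the two unit direction vectors is normal to the dome. It
is nonzero because $\mu(t)\neq0$.

\begin{lem}\label{lem:bounce}
If $\kappa>0$ and $\eta$ are sufficiently small, then the following hold for
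all $t\in\R$ and $|r|\le\kappa\omega(t)$, with constants independent of
$\kappa$ and $\eta$.
\begin{enumerate}
\item The segment from $Q(t)$ to $W(r)$ meets $\Gamma$ only at its endpoints
and is transversal to the wall. It meets $I$ at a point with abscissa $x(t,r)$,
which is strictly increasing in $r$, and $|x(t,r)+c-r|\le|r|/2$.
\item After reflection at $W(r)$, the ray meets $I$ at a point with abscissa
$\widetilde{x}$, where $|\widetilde{x}+c-r|\le|r|/2$. It next meets $\Gamma$ at
a point $Q(\widetilde{t})$ with $\omega(\widetilde{t})\asymp\omega(t)$. Both
$\widetilde{x}$ and $\widetilde{t}$ are continuous in $r$.
\item The part of this ray below $I$ lies within distance $C\kappa$ of $F_{-}$.
\end{enumerate}
\end{lem}

\begin{proof}
The distance from $F_{-}$ to the dome is bounded above and below. So the sine
of the angle between $I$ and the direction from $F_{-}$ to $Q(t)$ is comparable
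to $\omega(t)$. We have $W(r)=F_{-}+(r,0)+O(r^{2})$, and the wall has slope
$O(r)$ at $W(r)$. For small $\kappa$, the direction from $W(r)$ to $Q(t)$ and
the reflected direction therefore both point upward. Each makes angles with $I$
and with the wall whose sines are comparable to $\omega(t)$.

It follows that both half lines reach $I$ within distance
$O(r^{2}/\omega(t))=O(\kappa|r|)$ of $W(r)$. This gives (3) and the estimates
for $x(t,r)$ and $\widetilde{x}$. The half lines do not meet the wall again,
since the wall is concave, and the rest of $\Gamma$ is at a definite distance
from $F_{-}$. After crossing $I$ they stay in the convex set $D$ until they
meet the dome transversally, at a height comparable to $\omega(t)$.

Finally, the wall is transversal to the lines from $Q(t)$ for
$|r|\le\kappa\omega(t)$. So $x(t,r)$ is strictly monotone in $r$, and the
estimate shows that it increases.
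\end{proof}

Fix $\kappa$ so small that Lemma \ref{lem:bounce} holds and the parts of rays
in (3) lie in $B$. By Lemma \ref{lem:admissible}, $|r(t)|\le C\eta\omega(t)$.
We take $\eta<\epsilon$, and so small compared with $\kappa$ that
$|r(t)|<\kappa\omega(t)$ and the two inequalities (\ref{eq:small1}) and
(\ref{eq:small2}) below hold. Put
\[
x_{-}(t)=x(t,r(t)),\qquad x_{+}(t)=-x_{-}(-t).
\]
These are the abscissas at which $\Sigma(t)$ and $J\Sigma(-t)$ meet $I$. They
satisfy $|x_{\pm}(t)\mp c|\le C\eta\omega(t)$.

\begin{defn}
The \emph{chord} $[t,x]$ is the segment joining $Q(t)$ to the point $(x,0)$ of
$I$. It is \emph{inner} if $x_{-}(t)<x<x_{+}(t)$. It is \emph{focal} if it, or
its image under $J$, has the form $[t,x(t,r)]$ with $|r|\le\kappa\omega(t)$.
\end{defn}

\begin{lem}\label{lem:inner}
The following hold for light rays in $\overline{\Omega}$.
\begin{enumerate}
\item A ray that arrives at the dome along an inner chord leaves it along an
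inner chord.
\item A ray that leaves $D$ along an inner focal chord reflects once, staying
in $B$, and then enters $D$ along an inner chord.
\item A ray that leaves $D$ along an inner chord that is not focal enters $N$.
\item Let $[t,x]$ be a chord with $|x|\le c$ that is not inner. A ray that
enters $D$ along it, when traced backward, reflects once, staying in $B$, and
then runs along a focal chord.
\end{enumerate}
\end{lem}

\begin{proof}
By (R2), reflection in the normal at $Q(t)$ exchanges the directions from
$Q(t)$ to $(x_{-}(t),0)$ and to $(x_{+}(t),0)$. It therefore preserves the open
angle between them. This proves (1).

For (2), we may assume by symmetry that the chord is $[t,x(t,r)]$ with
$r(t)<r\le\kappa\omega(t)$. By Lemma \ref{lem:bounce}, the ray returns along
$[\widetilde{t},\widetilde{x}]$, and
$\widetilde{x}<0<x_{+}(\widetilde{t})$. Suppose that
$\widetilde{x}=x_{-}(\widetilde{t})$. Then the reflected segment and
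$\Sigma(\widetilde{t})$ leave $Q(\widetilde{t})$ in the same direction, and each
ends at the first point where it meets $\Gamma$. So they coincide. By (R1), the
incoming segment is $\Sigma(-1-\widetilde{t})$. Hence $t=-1-\widetilde{t}$ and
$r=r(t)$, which is a contradiction. Thus the continuous function
$\widetilde{x}-x_{-}(\widetilde{t})$ has no zero for
$r(t)<r\le\kappa\omega(t)$. At $r=\kappa\omega(t)$ we have
\begin{equation}\label{eq:small1}
\widetilde{x}-x_{-}(\widetilde{t})\ge\tfrac12\kappa\omega(t)-C\eta\omega(t)>0.
\end{equation}
So the function is positive throughout, and the new chord is inner.

If $[t,x]$ is inner and not focal, then $x>x(t,\kappa\omega(t))>-c$, and
likewise $x<c$. This proves (3).

For (4), we may assume that $-c\le x\le x_{-}(t)$. Then $x=x(t,r)$ with
$0\le r\le r(t)$. Traced backward, the ray reflects at $W(r)$ and goes to
$Q(\widetilde{t})$. Since
\begin{equation}\label{eq:small2}
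|r|\le C\eta\omega(t)\le\kappa\omega(\widetilde{t}),
\end{equation}
it does so along a focal chord.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The curve $\gamma$ is real analytic and has the required approximation
properties. Consider a light ray that starts outside $G\cup B$. It starts in
$\overline{N}\setminus I$.

A ray in $\overline{N}\setminus I$ stays there until it meets $I$, which it can
only do at a point of $[F_{-},F_{+}]$. It cannot arrive horizontally, because
it would then have met $I$ earlier. So it enters $D$ along a chord $[t,x]$ with
$|x|\le c$.

We show by induction that every entry of our ray into $D$ is along an inner
chord. Suppose the first entry were not. By Lemma \ref{lem:inner}(4), the ray
would either have started in $G\cup B$ or have been in $D$ before. Both are
impossible.

Now suppose that some entry is along an inner chord. By
Lemma \ref{lem:inner}(1), the ray reflects once at the dome and leaves $D$
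along an inner chord. If this chord is focal, then by Lemma \ref{lem:inner}(2)
the ray stays in $B$ until its next entry, which is along an inner chord. If
the chord is not focal, then by Lemma \ref{lem:inner}(3) the ray enters $N$,
and it stays in $\overline{N}$ until its next entry. That entry is along an
inner chord, since otherwise Lemma \ref{lem:inner}(4) would show that the
preceding exit was along a focal chord. This completes the induction.

We have also shown that the whole ray lies in
$\overline{N}\cup\overline{D}\cup B$. This set is disjoint from
$(U_{+}\cup U_{-})\setminus B$.
\end{proof}

\begin{rem}
Away from $I$ and $B$, the proof uses only that the ray is a continuous path
while it is in $\overline{N}$. The conclusion therefore also holds if rays are
absorbed at tangencies, or are allowed to glide along convex parts of the
boundary.
\end{rem}

\begin{thebibliography}{99}

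\bibitem{BurnsGerber}
K. Burns and M. Gerber, \emph{Real analytic Bernoulli geodesic flows on
$S^{2}$}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 27--45.

\bibitem{Castle}
P. Castle, \emph{Unilluminable rooms, billiards with hidden sets, and
Bunimovich mushrooms}, arXiv:1703.02268.

\bibitem{DelshamsRamirez}
A. Delshams and R. Ram\'{\i}rez-Ros, \emph{Poincar\'e--Melnikov--Arnold method
for analytic planar maps}, Nonlinearity \textbf{9} (1996), 1--26.

\bibitem{Klee}
V. Klee, \emph{Is every polygonal region illuminable from some point?},
Amer. Math. Monthly \textbf{76} (1969), 180.

\bibitem{LMW}
S. Leli\`evre, T. Monteil and B. Weiss, \emph{Everything is illuminated},
Geom. Topol. \textbf{20} (2016), 1737--1762.

\bibitem{LeviMoser}
M. Levi and J. Moser, \emph{A Lagrangian proof of the invariant curve theorem
for twist mappings}, Smooth Ergodic Theory and Its Applications, Proc. Sympos.
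Pure Math. \textbf{69}, Amer. Math. Soc., 2001, 733--746.

\bibitem{Melrose}
R. B. Melrose, \emph{Geometric Scattering Theory}, Cambridge University Press,
1995.

\bibitem{Penrose}
L. S. Penrose and R. Penrose, \emph{Puzzles for Christmas}, New Scientist,
25 December 1958.

\bibitem{Rauch}
J. Rauch, \emph{Illumination of bounded domains}, Amer. Math. Monthly
\textbf{85} (1978), 359--361.

\bibitem{StoyanovAnalytic}
L. Stoyanov, \emph{On the scattering length spectrum for real analytic
obstacles}, J. Funct. Anal. \textbf{177} (2000), 459--488.

\bibitem{StoyanovSantalo}
L. Stoyanov, \emph{Santalo's formula and stability of trapping sets of positive
measure}, J. Differential Equations \textbf{263} (2017), 2991--3008.

\bibitem{Tokarsky}
G. W. Tokarsky, \emph{Polygonal rooms not illuminable from every point},
Amer. Math. Monthly \textbf{102} (1995), 867--879.

\bibitem{deWinterTokarsky}
J. C. F. de Winter and G. W. Tokarsky, \emph{Unilluminable rooms: minimal
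examples, classifications and exceptions}, arXiv:2611.13226.

\end{thebibliography}

\end{document}
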